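# Local quaternionic rigidity from one integral inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Klingler and Pansu proved that a cocompact lattice of $SU(n,1)$, $n\ge2$, is locally rigid in $Sp(n,1)$, $U(2n,2)$ and $SO(4n,4)$, up to twisting by the centralizer. We give a short proof that treats the three groups at once. It uses linear algebra, Stokes' theorem, and the implicit function theorem for a Laplacian. It needs no group cohomology, vanishing theorem or formality theorem.

## 1. Introduction

Let $n\ge2$. Let $V=\mathbb C^{n+1}$, with basis $e_0,\dots,e_n$ and Hermitian form $h(z,w)=-z_0\bar w_0+\sum_{k\ge1}z_k\bar w_k$. Regard
$$W=\mathbb H^{n+1}=V\oplus V\mathbf j$$
as a real vector space with the quadratic form $-|x_0|^2+\sum_{k\ge1}|x_k|^2$. For $\mathbb K=\mathbb H$, $\mathbb C$ or $\mathbb R$, let $G$ be the group of isometries of $W$ of determinant $1$ that commute with right multiplication by $\mathbb K$. Thus
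$$G=Sp(n,1),\quad U(2n,2)\quad\text{or}\quad SO(4n,4).$$
Left multiplication makes $U(n,1)$ a subgroup of $G$. Let $Z$ be the centralizer of $SU(n,1)$ in $G$.

**Theorem** (Kim–Klingler–Pansu [KKP]). *Let $\Gamma\subset SU(n,1)$ be a cocompact lattice and $\rho:\Gamma\to G$ the inclusion. Every homomorphism $\lambda:\Gamma\to G$ sufficiently close to $\rho$ is conjugate in $G$ to $\rho\cdot\chi$, for some homomorphism $\chi:\Gamma\to Z$.*

In the three cases $Z$ is $U(1)$, $U(1)\times U(1)$ and $U(2)$. The last group is misidentified in the arXiv version of [KKP]; see Section 6.

### Earlier proofs

The proof in [KKP] follows Goldman and Millson's treatment of $SU(n,1)\subset SU(n+1,1)$ [GM1]. It has four parts.

1. The Goldman–Millson–Simpson theorem [GM2, S] reduces the problem to the cup square on $H^1(\Gamma,\mathfrak g)$.
2. Each $\mathfrak g$ is decomposed into irreducible modules, and the vanishing theorems of Weil and Raghunathan [R] discard most of them.
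3. The Matsushima–Murakami formula [MM] determines the remaining harmonic forms.
4. Their cup squares are computed, with a separate calculation for $SO(4n,4)$.

Klingler [K] later proved general rigidity criteria using the cohomology of variations of Hodge structure. The most elementary later treatment I know is that of Kim and Zhang [KZ1]. Their short cup-square argument takes as inputs Raghunathan's theorem, the Eichler–Shimura description of $H^1(\Gamma,S^kV)$ [K, KZ2], and a decomposition of $\mathfrak g$. For the target $Sp(n,1)$, García-Prada and Toledo [GT] proved a global rigidity theorem using harmonic maps and twistor lifts.

### What is new

The contribution is a simpler proof. We prove inequality (6) below for all coclosed forms with values in the invariant complement of the centralizer, and apply it directly to the flat connection of $\lambda$. Its left side absorbs the nonlinear term, so no obstruction theory is needed. The algebra behind it is one calculation, Lemma 1, which is the same for the three groups and requires no list of the irreducible summands of $\mathfrak g$. The argument also gives a gap statement with a constant independent of the lattice (Proposition 2).

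Several ideas are borrowed. Pairing a bracket with a central element and the Kähler form comes from [GM1] and [KKP]. Our integration by parts is a version of the Matsushima–Murakami identity, and the sum of squares $R$ below appears in [KKP]. Coulomb gauge is standard [DK], and absorbing a small nonlinear term is familiar from Yang–Mills gap theorems [BL]. Each of these steps is proved here.

The only result about differential equations that we quote is the following [B, Appendix]. On a closed manifold, an injective, formally self-adjoint, second-order elliptic operator on a vector bundle is an isomorphism $C^{2,1/2}\to C^{0,1/2}$ of Hölder spaces.

## 2. Notation

**The Lie algebra.** As a real $U(n,1)$-module, $W=V\oplus V$. Let $J\in\mathfrak g$ be left multiplication by $i$. Write
$$\mathfrak g=\mathfrak z\oplus\mathfrak m,$$
where $\mathfrak z$ is the Lie algebra of $Z$ and $\mathfrak m$ is the sum of the nontrivial irreducible $SU(n,1)$-submodules. Since $n\geq 2$, the group $SU(n,1)$ contains a nonreal scalar. Hence $[J,\mathfrak z]=0$.

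Let $\operatorname{tr}$ be the real trace on $W$. Put $|A|^2=\operatorname{tr}(AA^T)$, where the transpose refers to the standard Euclidean structure of $W$. With $s=\operatorname{diag}(-1,1,\dots,1)\in U(n,1)$, we have
$$A^T=-sAs\qquad(A\in\mathfrak g).$$

**The ball.** Let $\mathbb B$ be complex hyperbolic $n$-space, with base point $o=[e_0]$ and Kähler form $\omega$. Indices $k,l$ run from $1$ to $n$, and $\mu,\nu$ from $1$ to $2n$. In terms of matrix units, put
$$X_k=E_{k0},\qquad Y_k=E_{0k},\qquad P_k=X_k+Y_k,\qquad P_{n+k}=i(X_k-Y_k).$$
The $P_\mu$ form an orthonormal basis of $T_o\mathbb B=\mathfrak p\subset\mathfrak{su}(n,1)$, and the complex structure sends $P_k$ to $P_{n+k}$. Each $P_\mu$ is symmetric on $W$, so $\theta_\mu=\operatorname{ad}P_\mu$ is self-adjoint on $\mathfrak g$.

For a linear map $u:\mathfrak p\to\mathfrak m$, write $u_\mu=u(P_\mu)$ and $|u|^2=\sum_\mu|u_\mu|^2$. Define
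$$R(u)=\sum_{\mu<\nu}|\theta_\mu u_\nu-\theta_\nu u_\mu|^2+\Big|\sum_\mu\theta_\mu u_\mu\Big|^2,
\qquad
Q(u)=\sum_k\operatorname{tr}\big(J[u_k,u_{n+k}]\big).$$
Thus $Q(u)$ is the contraction of the $2$-form $\operatorname{tr}(J[u(\cdot),u(\cdot)])$ with $\omega$.

The norms, $\theta$, $R$ and $Q$ are invariant under the stabilizer of $o$. We transport them to every point of $\mathbb B$ by $SU(n,1)$. For instance, $|A|_{g\cdot o}=|g^{-1}Ag|$.

**Equivariant forms.** A $\mathfrak g$-valued form $\eta$ on $\mathbb B$ is *equivariant* if $\gamma^*\eta=\gamma\eta\gamma^{-1}$ for all $\gamma\in\Gamma$. All integrals are over the compact quotient $\Gamma\backslash\mathbb B$. If $\Gamma$ has torsion, we work on the quotient by a torsion-free normal subgroup $\Gamma'$ of finite index, with forms invariant under $\Gamma/\Gamma'$.

Let $\nabla$ be the canonical connection of the homogeneous bundle $\mathbb B\times\mathfrak g$. Its parallel transport along the geodesic $e^{tP}o$ is $\operatorname{Ad}e^{tP}$. Hence $\nabla$ preserves the metric and $\mathfrak m$, the tensor $\theta$ is parallel, and the ordinary derivative is $d=\nabla+\theta$. For an $\mathfrak m$-valued $1$-form $u$, write $\nabla_\mu u_\nu=(\nabla_{P_\mu}u)(P_\nu)$. Then $d$ and its formal adjoint are given by
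$$
(du)_{\mu\nu}=\nabla_\mu u_\nu-\nabla_\nu u_\mu+\theta_\mu u_\nu-\theta_\nu u_\mu,
\qquad
d^*u=\sum_\mu(\theta_\mu u_\mu-\nabla_\mu u_\mu).
\tag{1}
$$

## 3. A pointwise inequality

**Lemma 1.** *If $u:\mathfrak p\to\mathfrak m$ is linear and $R(u)=0$, then $Q(u)=|u|^2$. Consequently there is a constant $C=C(n)>0$ such that every linear map $u:\mathfrak p\to\mathfrak m$ satisfies*
$$|u|^2\le 2Q(u)+C\,R(u).\tag{2}$$

*Proof.* Suppose $R(u)=0$. A real endomorphism of $W=V\oplus V$ has four blocks, and each block is the sum of a complex-linear map and an antilinear map. For elements of $\mathfrak m$ the complex-linear parts are traceless, because $\mathfrak m$ has no trivial quotient. We identify $V\otimes_{\mathbb C}V$ with the antilinear maps by $v\otimes w\mapsto h(w,\cdot)\,v$. This identification is $U(n,1)$-equivariant, and it turns multiplication by $i$ into left composition with $J$.

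So $u$ splits into components with values in $F=\mathfrak{sl}(V)$ or $F=V\otimes V$. Both are complex $\mathfrak{gl}(V)$-modules, on which $X_k$ and $Y_k$ are adjoint for the standard Hermitian product. Fix a component, and write its values on $P_k$ and $P_{n+k}$ as
$$a_k+b_k\qquad\text{and}\qquad i(a_k-b_k).$$
In other words, its complex-linear extension sends $X_k$ to $a_k$ and $Y_k$ to $b_k$.

The condition $R(u)=0$ says that $(P,P')\mapsto P\cdot u(P')$ is symmetric and has trace zero. For our component this reads
$$X_la_k=X_ka_l,\qquad Y_lb_k=Y_kb_l,\qquad Y_la_k=X_kb_l,\qquad\sum_kY_ka_k=0,\tag{3}$$
since the trace is $2\sum_k(X_kb_k+Y_ka_k)=4\sum_kY_ka_k$. The $Y_k$ commute, so
$$\sum_{k,l}|Y_la_k|^2=\sum_{k,l}\langle Y_la_k,X_kb_l\rangle=\sum_l\Big\langle Y_l\sum_kY_ka_k,\;b_l\Big\rangle=0.$$
Therefore
$$Y_la_k=0\quad\text{and}\quad X_lb_k=0\qquad\text{for all }k,l.\tag{4}$$

*The case $F=\mathfrak{sl}(V)$.* By (4), the traceless matrix $a_k$ commutes with every $E_{0l}$. Hence $a_k=c_{k1}E_{01}+\dots+c_{kn}E_{0n}$ for some scalars $c_{kl}$. Choose $l\ne k$. Row $l$ of $[X_l,a_k]$ is $(0,c_{k1},\dots,c_{kn})$, whereas row $l$ of $[X_k,a_l]$ is zero. So (3) gives $a_k=0$. The transposes of the $b_k$ satisfy the same equations, so $b_k=0$ too.

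*The case $F=V\otimes V$.* Put $E=\operatorname{span}(e_1,\dots,e_n)$ and grade $F$ by
$$F_0=\mathbb C\,e_0\otimes e_0,\qquad F_1=(e_0\otimes E)\oplus(E\otimes e_0),\qquad F_2=E\otimes E.$$
Each $X_l$ raises the degree by one, and each $Y_l$ lowers it by one.

* The vectors $X_l(e_0\otimes e_0)=e_l\otimes e_0+e_0\otimes e_l$ are linearly independent. So $X_lb_k=0$ and $X_la_k=X_ka_l$, with $l\ne k$, show that $b_k$ and $a_k$ have no $F_0$-part.
* For $v,w\in E$, the vector $X_l(e_0\otimes v+w\otimes e_0)=e_l\otimes v+w\otimes e_l$ vanishes only if $v,w\in\mathbb Ce_l$. Taking $l=1,2$ in (4) shows that $b_k$ has no $F_1$-part.
* For $t=\sum_le_l\otimes t_l\in F_2$, the $(e_0\otimes E)$-part of $Y_lt$ is $e_0\otimes t_l$. So (4) shows that $a_k$ has no $F_2$-part.

Thus $a_k\in F_1$ and $b_k\in F_2$. Since $s$ acts by $-1$ on $F_1$ and by $+1$ on $F_2$,
$$i(a_k-b_k)=-i\,s\cdot(a_k+b_k).$$

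Now reassemble the components. The first case shows that $u_k$ anticommutes with $J$, so $Ju_kJ=u_k$. The second shows that
$$u_{n+k}=-Jsu_ks=Ju_k^T.$$
Hence
$$\operatorname{tr}\big(J[u_k,u_{n+k}]\big)=\operatorname{tr}\big([J,u_k]\,Ju_k^T\big)=2\operatorname{tr}(u_ku_k^T)=|u_k|^2+|u_{n+k}|^2.$$
Summing over $k$ gives $Q(u)=|u|^2$.

It suffices to prove (2) on the sphere $|u|=1$. Where $Q>\frac12$, it holds for every $C\geq0$. On the compact set where $Q\le\frac12$, we have just shown that $R>0$, so it holds for large $C$. ∎

## 4. Small flat connections in Coulomb gauge

**Proposition 2.** *There is $\varepsilon=\varepsilon(n)>0$, independent of $\Gamma$, with the following property. Let $\alpha$ be an equivariant $\mathfrak g$-valued $1$-form of class $C^1$, and let $u=\alpha_{\mathfrak m}$ be its $\mathfrak m$-component. Suppose that*
$$(d\alpha)_{\mu\nu}=-[\alpha_\mu,\alpha_\nu],\qquad d^*u=0,\qquad\sup|\alpha|<\varepsilon.\tag{5}$$
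*Then $u=0$.*

*Proof.* **Step 1: an inequality that uses only $d^*u=0$.** Put $w_{\mu\nu}=\theta_\mu u_\nu-\theta_\nu u_\mu$ and $t=\sum_\nu\theta_\nu u_\nu$, so that $R(u)=|w|^2+|t|^2$. Since $\theta$ is parallel and self-adjoint, (1) gives
$$\langle du,w\rangle=|w|^2+\sum_{\mu,\nu}\langle\nabla_\mu u_\nu,\theta_\mu u_\nu\rangle-\sum_\mu\langle\nabla_\mu t,u_\mu\rangle.$$
The middle term is the divergence of the vector field with components $\frac12\sum_\nu\langle u_\nu,\theta_\mu u_\nu\rangle$, so its integral vanishes. Integrate the last term by parts, and note that $d^*u=0$ means $\sum_\mu\nabla_\mu u_\mu=t$. We obtain
$$\int\langle du,w\rangle=\int\big(|w|^2+|t|^2\big)=\int R(u).$$
As $|w|^2\le R(u)$, the Cauchy–Schwarz inequality gives $\int R(u)\le\int|du|^2$. Integrating (2) therefore yields
$$\boxed{\;\int|u|^2\le2\int Q(u)+C\int|du|^2.\;}\tag{6}$$

**Step 2: the first term vanishes.** The real $1$-form $\beta=\operatorname{tr}(J\alpha)$ is $\Gamma$-invariant. Since $[J,\mathfrak z]=0$, the expression $\operatorname{tr}(J[A,A'])$ vanishes whenever $A$ or $A'$ lies in $\mathfrak z$. So the first equation of (5) gives
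$$(d\beta)_{\mu\nu}=-\operatorname{tr}\big(J[u_\mu,u_\nu]\big).$$
By Stokes' theorem,
$$\int Q(u)=-\frac1{(n-1)!}\int d\beta\wedge\omega^{n-1}=0.$$

**Step 3: the second term is absorbed.** Take the $\mathfrak m$-component of the first equation of (5). Since $[\mathfrak z,\mathfrak z]\subset\mathfrak z$, every surviving bracket contains a factor $u$. Hence $|du|\le C'|\alpha|\,|u|$ pointwise, with $C'=C'(n)>0$. Now (6) gives
$$\int|u|^2\le C\,C'^2\varepsilon^2\int|u|^2.$$
If $\varepsilon$ is chosen so that $CC'^2\varepsilon^2<1$, this forces $u=0$. ∎

## 5. Proof of the theorem

It remains to represent $\lambda$ by a form satisfying (5).

**Lemma 3.** *If $\lambda$ is sufficiently close to $\rho$, there is a $C^2$ map $f:\mathbb B\to G$ such that*
$$f(\gamma x)=\lambda(\gamma)f(x)\gamma^{-1}\qquad(\gamma\in\Gamma,\ x\in\mathbb B)\tag{7}$$
*and $\alpha=f^{-1}df$ is equivariant and satisfies (5).*

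*Proof.* For any $f$ satisfying (7), the form $f^{-1}df$ is equivariant. It also satisfies the first equation of (5), which is the Maurer–Cartan equation. We must arrange the other two conditions.

Choose $\varphi\in C_c^\infty(\mathbb B)$ with $\sum_\gamma\varphi(\gamma^{-1}x)=1$, and set
$$T(x)=\sum_{\gamma\in\Gamma}\varphi(\gamma^{-1}x)\,\lambda(\gamma)\gamma^{-1}\in\operatorname{End}_{\mathbb K}(W).$$
Then $T$ satisfies (7). As $\lambda\to\rho$, it tends to the identity, with all derivatives, on compact sets.

Let $\dagger$ denote the adjoint for the indefinite form on $W$, and put
$$f_0=T\,(T^\dagger T)^{-1/2},$$
using the binomial series. For $\lambda$ close to $\rho$, the series converges near a compact fundamental set. It then converges everywhere, because $(T^\dagger T)(\gamma x)=\gamma\,(T^\dagger T)(x)\,\gamma^{-1}$. The values of $f_0$ are $\mathbb K$-linear and satisfy $f_0^\dagger f_0=1$, and their determinant is $1$ by continuity. So $f_0$ is a smooth map to $G$ satisfying (7). Moreover $\alpha_0=f_0^{-1}df_0$ tends to $0$ in $C^\infty$ on the quotient as $\lambda\to\rho$.

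We look for $f=f_0e^\xi$, with $\xi:\mathbb B\to\mathfrak m$ equivariant. Such an $f$ satisfies (7), and
$$\alpha=e^{-\xi}\alpha_0e^\xi+e^{-\xi}d(e^\xi).$$
This formula defines a smooth map between Hölder spaces of equivariant forms,
$$C^{1,1/2}\times C^{2,1/2}\to C^{0,1/2},\qquad(\alpha_0,\xi)\mapsto d^*(\alpha_{\mathfrak m}).$$
It vanishes at $(0,0)$. Its derivative in $\xi$ there is the self-adjoint elliptic operator $d^*d$ on equivariant $\mathfrak m$-valued functions.

This operator is injective. Indeed,
$$\int\langle d^*d\xi,\xi\rangle=\int|\nabla\xi+\theta\xi|^2=\int\big(|\nabla\xi|^2+|\theta\xi|^2\big),$$
because the cross term is a divergence, as in Step 1 above. Since $\mathfrak p$ generates $\mathfrak{su}(n,1)$, the equation $\theta\xi=0$ forces $\xi$ to take values in $\mathfrak z\cap\mathfrak m=0$.

Hence $d^*d$ is an isomorphism. For small $\alpha_0$, the implicit function theorem gives $\xi$ with $d^*(\alpha_{\mathfrak m})=0$, and $\xi\to0$ in $C^{2,1/2}$ as $\alpha_0\to0$. In particular $\sup|\alpha|<\varepsilon$ when $\lambda$ is close enough to $\rho$. ∎

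*Proof of the Theorem.* Take $f$ from Lemma 3 and put $g=f(o)$. By Proposition 2, the form $f^{-1}df$ takes values in $\mathfrak z$. Since $\mathbb B$ is connected, $g^{-1}f$ takes values in $Z$. Define $\chi(\gamma)=g^{-1}f(\gamma o)\in Z$. Equation (7) at $x=o$ reads
$$g^{-1}\lambda(\gamma)\,g=\chi(\gamma)\,\gamma=\rho(\gamma)\chi(\gamma).$$
The left side is a homomorphism and $Z$ commutes with $\Gamma$, so $\chi$ is a homomorphism. ∎

## 6. Remarks on the statement

The proof above does not depend on this section.

**The centralizers.** An element of $Z$ commutes with $J$. By Schur's lemma it is a complex $2\times2$ matrix acting on $V\oplus V$, and it is unitary because it is an isometry. So $Z=U(2)$ for $G=SO(4n,4)$. Right multiplication by $i$ is $(v,w)\mapsto(iv,-iw)$, and right multiplication by $\mathbf j$ is $(v,w)\mapsto(-w,v)$. Commuting with the first gives $Z=U(1)\times U(1)$ for $U(2n,2)$. Commuting with both gives $Z=U(1)$ for $Sp(n,1)$.

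The arXiv version of [KKP] states the theorem with the full centralizer, as we do. It then identifies the centralizer in $SO(4n,4)$, in a parenthesis, as $U(1)\times U(1)$. With that smaller group the statement would be false, as the following example shows.

Livné constructed cocompact lattices in $PU(2,1)$ that map onto cocompact Fuchsian groups (see [LS, Theorem 2.4]). Passing to finite index and lifting, we get a cocompact lattice $\Gamma\subset SU(2,1)$ that maps onto a free group of rank two. Let $\gamma\in\Gamma$ be a commutator lifting the commutator of the two free generators. Since $\gamma$ is not nilpotent, some positive power $\delta$ of $\gamma$ has $\operatorname{tr}\delta\ne0$.

Send the free generators to noncommuting elements of $SU(2)\subset Z$ very close to $1$. This gives homomorphisms $\chi$, arbitrarily close to the trivial one, for which $\chi(\delta)$ has eigenvalues $e^{\pm i\tau}\neq1$. Then
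$$\operatorname{tr}\big(\delta\,\chi(\delta)\big)=\cos\tau\cdot\operatorname{tr}\delta\ne\operatorname{tr}\delta.$$
Every twist of $\rho$ by an abelian subgroup of $Z$ sends $\delta$ to $\delta$. So $\rho\cdot\chi$ is conjugate to no such twist.

**The case $n=2$.** For $U(2n,2)$ and $SO(4n,4)$, the arXiv version of [KKP] discards the summands $\Lambda^2V^*$ using Raghunathan's theorem. When $n=2$ we have $\Lambda^2V^*\cong V$ as $SU(2,1)$-modules, and that theorem gives no vanishing. Lemma 1 treats all of $V\otimes V$, so the present proof covers $n=2$ without change.
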